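# The Wasserstein distance in the semicircle law: limit theorems and a transition at $p=3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the limiting distribution of the $p$-Wasserstein distance between the spectral measure of a random matrix and the semicircle law, for every $1\le p<\infty$. For $p<3$ the fluctuations are non-Gaussian and are given by the Wick square of a log-correlated field. At $p=3$ they are Gaussian. For $p>3$ they are a functional of two independent Airy processes. The results hold for all Gaussian $\beta$-ensembles, and for Wigner matrices whose entries take at least three values.

## 1. Introduction

### 1.1. Statement of results

Fix $\beta>0$ and let $\lambda_1<\dots<\lambda_N$ have density proportional to $e^{-\mathcal H}$, where
$$\mathcal H=\frac{\beta N}{4}\sum_i\lambda_i^2-\beta\sum_{i<j}\log(\lambda_j-\lambda_i).$$
This is the Gaussian $\beta$-ensemble; $\beta=1,2$ give the GOE and the GUE. Let $\mu_N=\frac1N\sum\delta_{\lambda_i}$, and let $\mu$ be the semicircle law on $[-2,2]$, with distribution function $F$. We study the rescaled transport cost
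$$T_p=N^pW_p(\mu_N,\mu)^p=N^p\int|\lambda_{\lceil NF(x)\rceil}-x|^p\,d\mu(x).$$

To describe the limits, take independent standard real Gaussians $Z_j$, put $M_p=\mathbb E|Z_1|^p$, and for $0<\theta<\pi$ set
$$g(\theta)=\sqrt{\frac2\beta}\sum_{j\ge1}\frac{Z_j}{\sqrt j}\sin j\theta,\qquad b(\theta)=\Big(\frac1\beta-\frac12\Big)\Big(\theta-\frac\pi2\Big),\qquad w_p(\theta)=\frac2\pi\sin^{2-p}\theta .$$
The field $g$ is a random distribution. For $p<3$ define
$$Y_p=\int_0^\pi\big(:\!g^2\!:+\,2bg\big)\,w_p\,d\theta$$
by expanding the square, replacing $Z_jZ_k$ with $Z_jZ_k-\delta_{jk}$, and integrating term by term. The resulting series converges in $L^2$. For $p>3$ put
$$A_p=\int_0^\infty\big|\Lambda_{\lceil y\rceil}-(3\pi y/2)^{2/3}\big|^p\,dy,$$
where $\Lambda_1<\Lambda_2<\cdots$ are the Dirichlet eigenvalues of the stochastic Airy operator $-\partial_t^2+t+\frac2{\sqrt\beta}B'(t)$ on $(0,\infty)$. Our normalisation is
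$$\tau=\tfrac p2M_p\big(\beta^{-1}\log N\big)^{p/2-1}\ \ (p<3),\qquad \tau=\log N\ \ (p=3),\qquad \tau=N^{p/3-1}\ \ (p>3).$$

**Theorem 1.** *For every $\beta>0$ the following limits hold in law as $N\to\infty$, together with their first two moments.*

(i) *If $1\le p<3$, then $(T_p-\mathbb ET_p)/\tau\to Y_p$. Moreover $\mathbb ET_p\sim M_p(\beta^{-1}\log N)^{p/2}\int_0^\pi w_p\,d\theta$.*

(ii) *If $p=3$, then $(T_3-\mathbb ET_3)/\tau\to\mathcal N(0,V_\beta)$, where*
$$V_\beta=\frac{3\big(112\,\zeta(3)\beta+\pi^4(2-\beta)^2\big)}{\pi^3\beta^4}.\qquad\text{Moreover}\quad \mathbb ET_3\sim\frac{8M_3}{15\pi\beta^{3/2}}(\log N)^{5/2}.$$

(iii) *If $p>3$, then $T_p/\tau\to A_p+A_p'$, where $A_p'$ is an independent copy of $A_p$.*

*Remarks.*

1. For the Kantorovich distance, $\mathbb EW_1\sim\frac4{\pi N}\sqrt{\frac{2\log N}{\pi\beta}}$ and $N\sqrt{\log N}\,(W_1-\mathbb EW_1)\to\sqrt{\beta/2\pi}\;Y_1$.
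2. The variable $Y_p$ is not Gaussian. After an orthogonal change of variables it has the form $\sum a_j(Z_j^2-1)+\sum a_j'Z_j$ with $a_j>0$, so its third moment is positive.
3. For $\beta=p=2$ we get $Y_2=\sum(Z_j^2-1)/j$. The average of two independent copies is a centred Gumbel variable, see [BN, Theorem 2].

Now let $\beta\in\{1,2\}$ and let $H$ be a real symmetric or complex Hermitian Wigner matrix. The variables $\sqrt NH_{ij}$, $i\le j$, are independent and centred, with stretched exponential tails. On the diagonal they are identically distributed with variance $2/\beta$. Off the diagonal they are copies of a fixed variable $\xi$ with $\mathbb E|\xi|^2=1$, whose real and imaginary parts are iid if $\beta=2$. Put
$$\kappa=\mathbb E|\xi|^4-1-\frac2\beta,\qquad v_\kappa(\theta)=\Big(\sqrt{\tfrac1\beta+\tfrac\kappa2}-\sqrt{\tfrac1\beta}\Big)Z_2\sin2\theta-\frac\kappa4\sin4\theta .$$

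**Theorem 2.** *Suppose that the support of $\operatorname{Re}\xi$ has at least three points. Let $T_p(H)$ be the cost for the spectrum of $H$, and let $\mathbb ET_p$ still refer to the Gaussian ensemble. For $1\le p<3$,*
$$\frac{T_p(H)-\mathbb ET_p}{\tau}\to Y_p+\int_0^\pi\big(2(g+b)v_\kappa+v_\kappa^2\big)w_p\,d\theta$$
*in law. Also $(T_3(H)-\mathbb ET_3)/\tau\to\mathcal N(0,V_\beta)$, and $T_p(H)/\tau\to A_p+A_p'$ for $p>3$, in law.*

The fourth moment of the entries is therefore visible below the transition, and disappears from $p=3$ on. Two-point laws, such as random signs, are not covered, because our proof uses exact moment matching.

### 1.2. Background and motivation

For independent samples on the line, limit laws for transport costs come from the convergence of the empirical process to a Brownian bridge [BGM]. For eigenvalues the limiting field is $g+b$ [J], and its absolute value has no meaning. Each bulk eigenvalue fluctuates over about $\sqrt{\log N}$ spacings [G], which suggests the size of $\mathbb ET_p$. But for $p<3$ the fluctuations of $T_p$ are smaller than its mean by a factor $\log N$, so central limit theorems for eigenvalues do not detect them. At this precision the microscopic arrangement of the eigenvalues also contributes to $T_p$, and one must show that its contribution is essentially deterministic.

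Bao and He [BH, §1.1] raise the problem of finding the limit laws of the standard distances between $\mu_N$ and $\mu$, the Wasserstein distance among them.

### 1.3. Related work

Dallaporta [D] proved $\mathbb EW_2^2\lesssim N^{-2}\log N$ for the GUE and a class of Wigner matrices. Further rates and concentration bounds are surveyed by Meckes and Meckes [MM].

The closest limit theorems concern quadratic statistics, which Fourier analysis turns into quadratic forms in traces. Borda [Bo] found the mean, variance and limit law of $W_2^2$ for the compact classical groups. Bao and He [BH] treated the Cramér–von Mises statistic for the CUE, and a mesoscopically smoothed version for Wigner matrices. We know of no earlier limit law for $W_p$ in the semicircle law for any finite $p$, even for the GUE.

Reducing a non-linear statistic to one term of its Hermite expansion goes back to Taqqu [T] and Dobrushin and Major [DM]. Buckley and Nishry [BN] used such a reduction to the second chaos to obtain Wick square limits for zeroes of Gaussian analytic functions. In those works the underlying field is exactly Gaussian.

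Section 2 outlines the argument and Section 3 collects estimates for the $\beta$-ensemble. The reduction to the second chaos occupies Section 4. Theorems 1 and 2 are proved in Sections 5 and 6.

Throughout, $\|\cdot\|_q$ is the $L^q(\mathbb P)$ norm. Constants implicit in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $\beta$, $p$, $q$ and other fixed parameters. A quantity is *negligible* if it is $O((\log N)^{-D})$ for every $D$; for a random variable this is required in every $L^q$.

## 2. Outline of the method

We use four coordinates on $(-2,2)$ interchangeably:
$$\theta,\qquad x=-2\cos\theta,\qquad y=NF(x),\qquad u=\log\tan(\theta/2).$$
Then $\sin\theta=1/\cosh u$. With $n=N\sin^3\theta$ we have $n\simeq\min(y,N-y)$ and $dy=\frac2\pi n\,du$. The typical spacing is of order $\delta=\big(N\max(\sin\theta,N^{-1/3})\big)^{-1}$. Define
$$h=N\sin\theta\,(\lambda_{\lceil y\rceil}-x),\qquad\text{so that}\qquad T_p=\int_0^\pi|h|^pw_p\,d\theta=\frac2\pi\int_{\mathbb R}|h|^p\cosh^{p-3}u\,du.\tag{1}$$

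Let $m(z)=\frac12(-z+\sqrt{z^2-4})$ be the Stieltjes transform of $\mu$, so that $m(x+i0)=e^{i\theta}$. Functions on $[-2,2]$ are extended by zero to $\mathbb R$, and then to the upper half-plane by the Poisson integral. The extension of $\sin j\theta$ is $\operatorname{Im}m^j$. Hence $b(z)=(\frac1\beta-\frac12)\arg(1-m(z)^2)$, and $g$ has covariance
$$K(z,z')=\frac1\beta\log\left|\frac{1-m(z)m(z')}{1-m(z)\overline{m(z')}}\right|,\qquad K(x,x')=k(u-u'),\quad k(t)=\frac1\beta\log\coth\frac{|t|}2 .$$
So $g$ is stationary in $u$, and $k$ belongs to $L^q(\mathbb R)$ for all $1\le q<\infty$. The weight in (1) is integrable for $p<3$, constant for $p=3$, and growing towards the edges for $p>3$. This is the source of the transition.

Fix the parameters
$$\ell=\exp\big((\log\log N)^2\big),\qquad n_0=\exp\big((\log N)^{1/3}\big),\qquad\Omega=\{u:n\ge n_0\}.$$
Both $\ell^{-c}$ and $\ell^C/n_0$ are negligible, and $|\Omega|\le\log N$. Let $X(z)$ be the extension of $h$. For $u\in\Omega$ set
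$$z_u=x+i\ell\delta,\qquad X_u=X(z_u),\qquad r_u=h(u)-X_u .$$
For $p\le3$ put
$$\sigma^2=\beta^{-1}\log n,\qquad \gamma=\tfrac p2M_p\sigma^{p-2},\qquad\alpha=\tfrac2\pi\,\gamma\cosh^{p-3}u\;\mathbf 1_\Omega .$$
Since $\log N=\log n+3\log\cosh u$, dominated convergence gives
$$\alpha/\tau\to\tfrac2\pi\cosh^{p-3}u\ \text{ in }L^1\cap L^2(du)\quad(p<3),\qquad\qquad\int\alpha^2du\sim\frac{24}{\pi^3\beta}\,\tau^2\quad(p=3).\tag{2}$$

The main step replaces $|h|^p$ by $\gamma X_u^2$. We allow a shift $v$, which is needed only for Theorem 2.

**Proposition 3.** *Let $1\le p\le3$ and $A>0$. The following hold uniformly over deterministic functions $v$ with $|v|\le A$.*

(a) $\displaystyle\operatorname{Var}\int\alpha\big(\gamma^{-1}|h+v|^p-(X_u+v)^2\big)\,du=o(\tau^2)$.

(b) *$\mathbb E|h|^p\sim M_p\sigma^p$ uniformly on $\Omega$. If $v$ has total variation at most $(\log N)^2$, then*
$$\mathbb E\int\alpha\gamma^{-1}\big(|h+v|^p-|h|^p\big)\,du=\int\alpha(2bv+v^2)\,du+o\Big(\tau+\int\alpha|v|\,du\Big).$$

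To prove it we show that, at any two separated points, $h$ is close in law to $b+r$ plus an *independent* Gaussian vector of large variance. This permits a Hermite expansion, in which the terms of order three and higher are small. The term of order zero is a function of the microscopic remainder $r$, and the convexity of $\mathcal H$ shows that it averages out.

## 3. Preliminary estimates

### 3.1. Integration by parts

Write $s(z)=\frac1N\sum(\lambda_i-z)^{-1}$ and $D=2m+z=\sqrt{z^2-4}$, and put $P=s^2+zs+1=(s-m)(s-m+D)$. Let $\Phi$ be a $C^1$ function of $\lambda$ which, with its gradient, grows at most polynomially. Integration by parts along the vector field $((\lambda_i-z)^{-1})_i$ gives the loop equation, as in [J]:
$$\mathbb E\sum_i\frac{\partial_i\Phi}{\lambda_i-z}=\frac\beta2\,\mathbb E\Big[\Phi\Big(N^2P+N\big(\tfrac2\beta-1\big)s'\Big)\Big].\tag{3}$$
There are no boundary terms, since the density vanishes when two points meet.

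We use the optimal local law of Bourgade, Mody and Pain [BMP], whose short proof is recalled in Appendix A:
$$\|s(z)-m(z)\|_q\lesssim\frac1{N\operatorname{Im}z}\qquad\text{for }|\operatorname{Re}z|\le2+\operatorname{Im}z.\tag{4}$$
Define the linear statistic
$$L(z)=\sum_i\arg(z-\lambda_i)-N\int\arg(z-x')\,d\mu(x')=\operatorname{Im}\int_z^{z+i\infty}N(s-m).$$

**Lemma 4.** *Let $z=x+i\eta$ with $|x|<2$ and $\eta>0$. There are a deterministic function $\psi_z$ on $\mathbb R$ and a random variable $R_z$ such that*
$$\mathbb E\big[(L(z)-b(z))\Phi\big]=\mathbb E\sum_i\psi_z(\lambda_i)\partial_i\Phi+\mathbb E[R_z\Phi]$$
*for all $\Phi$ as above. They satisfy $N\sin\theta'\,\psi_z(x')=K(z,x')$ for $|x'|<2$, and*
$$\|R_z\|_q+\sup|\psi_z'|\lesssim\frac1{N\eta\sin\theta},\qquad\sup|\psi_z|\lesssim\frac{\log(2+\eta^{-1}\sin^2\theta)}{N\sin\theta}.$$

*Proof.* We may take $\Phi$ real. Divide (3) by $\beta ND/2$, integrate from $z$ to $z+i\infty$, and take imaginary parts. Since $D=m-1/m$, the term containing $m'/D$ produces $b(z)$. We obtain the identity with
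$$\psi_z(t)=\frac2{\beta N}\operatorname{Im}\int_z^{z+i\infty}\frac{dz'}{D(z')(t-z')},\qquad R_z=-\operatorname{Im}\int_z^{z+i\infty}\frac{N(s-m)^2+(\frac2\beta-1)(s'-m')}{D}.$$
On this ray $|D(z')|^2\ge\max(4\sin^2\theta,2\operatorname{Im}z')$. The bounds follow from this, from (4), and from Cauchy's estimate for $s'-m'$. Finally, the substitution $a=m(z')$ turns the integral defining $\psi_z(x')$ into
$$\int_0^{m(z)}\frac{da}{1-2a\cos\theta'+a^2}=\sum_{j\ge1}\frac{m(z)^j}{j}\,\frac{\sin j\theta'}{\sin\theta'}.\qquad\square$$

**Lemma 5.** *Uniformly in $\theta$ and $t>0$, we have $\mathbb P\big(|\lambda_{\lceil y\rceil}-x|>t\,\delta\sqrt{\log(2+n)}\big)\le Ce^{-ct}$.*

*Proof.* Suppose first that $n\ge1$, and take $z=x+i\delta$. Then $\operatorname{Im}m\le|D|\lesssim\sin\theta$, so $\|N\delta\operatorname{Im}s\|_q\lesssim1$. The elementary bound
$$\Big|\arctan\frac\delta t-\frac{\delta t}{t^2+\delta^2}\Big|\lesssim\frac{\delta^2}{t^2+\delta^2}$$
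gives $|L(x+i0)-L(z)|\lesssim N\delta(|s-m|+\operatorname{Im}s+\operatorname{Im}m)$. Hence
$$\|L(x+i0)-L(x+i\delta)\|_q\lesssim1.\tag{5}$$
Apply Lemma 4 with $\Phi=(L(z)-b(z))^{2q-1}$. As $\sum_i|\partial_iL(z)|=N\operatorname{Im}s$, Hölder's inequality yields $\|L(z)\|_{2q}\lesssim\sqrt{\log(2+n)}$. By (5) the same bound holds for
$$L(x+i0)=\pi\big(NF(x)-\#\{i:\lambda_i\le x\}\big).\tag{6}$$

Markov's inequality at the points $x\pm A\delta\sqrt{\log(2+n)}$, with $A$ large, shows that $\lambda_{\lceil y\rceil}$ lies between them with probability at least $3/4$, provided that $n$ exceeds a constant. For bounded $n$ the same holds, after increasing $A$, by tightness of the rescaled extreme eigenvalues [RRV, Theorem 1.1]. The law of $\lambda$ is log-concave, so Borell's lemma [Bor] upgrades this to an exponential tail. $\square$

In particular, the event
$$\mathcal E=\big\{|\lambda_{\lceil y\rceil}-x|\le\delta\log^2N\text{ for all }\theta\big\}$$
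fails with probability smaller than any power of $N$. The variables considered below have polynomially bounded moments, so $\mathcal E^c$ may be ignored in $L^q$ estimates.

**Lemma 6.** *Let $z=x+i\eta$ with $u\in\Omega$ and $\eta\ge\ell\delta$. Then $\|X(z)-L(z)\|_q\lesssim\ell^{-1/2}$. Let $Y=(X(z_1),\dots,X(z_d))$, where $d$ is fixed and the $z_j$ lie in the upper half-plane or in $(-2,2)$. For $f$ of class $C^1$, with $f$ and $\nabla f$ of polynomial growth,*
$$\mathbb E\big[(X(z)-b(z))f(Y)\big]=\sum_jK(z,z_j)\,\mathbb E\,\partial_jf(Y)+O\Big(\ell^{-1/2}\big(\|f(Y)\|_2+\|\nabla f(Y)\|_2\big)\Big).\tag{7}$$

*Proof.* Write $L(z)=N\int\big[\arg(z-\lambda_{\lceil y'\rceil})-\arg(z-x')\big]d\mu(x')$ and expand in $\lambda_{\lceil y'\rceil}-x'$. The linear term is exactly $X(z)$.

If $\sin\theta'\ge\frac12\sin\theta$, then $\delta(\theta')\le2\eta/\ell$. Otherwise $|x'-z|\gtrsim\max(\eta,\sin^2\theta)$. In both cases $|\lambda_{\lceil y'\rceil}-x'|\le\frac12|x'-z|$ on $\mathcal E$. Splitting into the same two ranges, the Taylor remainder is bounded by a constant times
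$$\log^4N\int_{-2}^2\frac{\eta\,dx'}{N\sin\theta'\,|x'-z|^3}\lesssim\frac{\log^4N}{N\eta\sin\theta}\le\frac{\log^4N}\ell .$$
This proves the first claim. By the bound on $\psi_z'$,
$$\sum_i\psi_z(\lambda_i)\,\partial_ih(x')=K(z,x')+O(|h(x')|/\ell).$$
Take Poisson integrals in $x'$ and apply Lemma 4 to get (7). $\square$

Formula (7) is Wick's recursion with a small error. By induction on the degree we obtain:

> **(M)** Every joint moment of fixed order of variables $X(z)$, with each $z$ as in Lemma 6, differs negligibly from the corresponding moment of the variables $(g+b)(z)$.

### 3.2. The microscopic remainder

**Lemma 7.** (a) *For every $q$ and $\varepsilon>0$, $\|r_u\|_q\lesssim(\log N)^\varepsilon$ on $\Omega$.*

(b) *If $\chi$ is deterministic, with supremum and total variation at most $(\log N)^C$, then $\int_\Omega\chi\,r_u\,du$ is negligible.*

(c) *If $f_u$ are deterministic $C^1$ functions with $|f_u'(t)|\le(\log N)^C(1+|t|)^C$, then $\operatorname{Var}\int_\Omega f_u(r_u)\,du$ is negligible.*

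*Proof.* (a) Let $x_j=x+j\delta$ for $|j|\le\log^2N+1$. On $\mathcal E$ we have $\lambda_{\lceil y\rceil}\in(x_j,x_{j+1}]$ for some such $j$. Then $h=j+O(1)$ and $\pi N(F(x_j)-F(x))=j+o(1)$, so (6) gives
$$L(x_{j+1}+i0)-C\le h\le L(x_j+i0)+C.$$
Join $x_j+i\delta$ to $z_u$ by a vertical and then a horizontal segment. By (4) and (5), $\|L(x_j+i0)-L(z_u)\|_q\lesssim\log\ell$. Taking the maximum over $j$ and using Lemma 6 gives $\|r_u\|_q\lesssim(\log N)^{2/q}\log\ell$. This suffices, since $q$ may be increased.

(b) Where $|y'-y|\le\ell^2$ we have $\sin\theta'/\sin\theta=1+O(\ell^2/n_0)$. Up to such a factor, the Poisson kernel at $z_u$ is the Cauchy density of width $\ell/\pi$ in the variable $y'-y$. Its mass outside this window is $O(1/\ell)$. Let $\rho$ be this Cauchy density restricted to $[-\ell^2,\ell^2]$ and normalised; it does not depend on $u$. Then $r_u$ differs negligibly from each of
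$$h(y)-\int\rho(t)h(y+t)\,dt\qquad\text{and}\qquad r_u^*=N\sin\theta\int\rho(t)\big(U(y)-U(y+t)\big)\,dt,$$
where $U(y)=\lambda_{\lceil y\rceil}-x(y)$.

On $\mathcal E$, the $dy$-integral of the first expression over any interval is $O(\ell^2\log^2N)$. Now $\chi\,du=\frac\pi2(\chi/n)\,dy$, and $\chi/n$ has supremum and total variation $O((\log N)^C/n_0)$ on $\Omega$. Integration by parts proves (b).

(c) It is enough to treat $\Phi=\int_\Omega f_u(r_u^*)\,du$. For $a\in\mathbb R^N$ put
$$E_i(a)=\sum_{j\ne i}\frac{(a_i-a_j)^2}{(\lambda_i-\lambda_j)^2},\qquad\text{so that}\qquad\sum_iE_i(a)\le\frac2\beta\langle a,\nabla^2\mathcal H\,a\rangle .$$
The variable $r_u^*$ is affine in $\lambda$ and involves only differences of nearby eigenvalues. Therefore
$$|\langle\nabla r_u^*,a\rangle|\le\Gamma_u\,E_{\lceil y\rceil}(a)^{1/2},\qquad\Gamma_u=N\sin\theta\,\big(\lambda_{\lceil y+\ell^2\rceil}-\lambda_{\lceil y-\ell^2\rceil}\big),$$
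and $\|\Gamma_u\|_q\lesssim\ell^2$ by Lemma 5. The Cauchy–Schwarz inequality in $y$ gives
$$\langle\nabla\Phi,a\rangle^2\lesssim\langle a,\nabla^2\mathcal H\,a\rangle\int_\Omega f_u'(r_u^*)^2\,\Gamma_u^2\,\frac{du}n .$$
By the Brascamp–Lieb inequality [BL],
$$\operatorname{Var}\Phi\le\mathbb E\langle\nabla\Phi,(\nabla^2\mathcal H)^{-1}\nabla\Phi\rangle\lesssim(\log N)^{C'}\ell^4/n_0.\qquad\square$$

The extra convexity of $\mathcal H$ on local differences was used to prove rigidity in [BEY].

## 4. Reduction to the second chaos

For $\epsilon\in\{0,1\}$ write $Y_u^\epsilon=X_u+\epsilon r_u$. This equals $X(z_u^\epsilon)$, where $z_u^0=z_u$ and $z_u^1=x$.

**Lemma 8.** *There are numbers $\sigma_\epsilon(u)^2=\sigma(u)^2+O(\log\ell)$ with the following property. Let $u_1,u_2\in\Omega$ with $|u_1-u_2|\ge1/\ell$, and let $\epsilon_1,\epsilon_2\in\{0,1\}$. Let $(G_1,G_2)$ be a centred Gaussian vector, independent of $\lambda$, with variances $\sigma_{\epsilon_j}(u_j)^2$ and covariance $k(u_1-u_2)$. If $f$ is locally Lipschitz on $\mathbb R^2$ and $|f(t)|+|\nabla f(t)|\le(\log N)^C(1+|t|)^C$, then*
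$$\mathbb Ef\big((Y_{u_j}^{\epsilon_j})_{j}\big)-\mathbb Ef\big((G_j+b(u_j)+\epsilon_jr_{u_j})_{j}\big)$$
*is negligible.*

*Proof.* From $|m'|\le1/|D|$ and $\operatorname{Im}z=(|m|^{-2}-1)\operatorname{Im}m$ we get
$$|m(z_u)-e^{i\theta}|\simeq1-|m(z_u)|\simeq\ell\sin\theta/n .$$
Consider the matrices $A_{ij}=K(z_{u_i},z_{u_j}^{\epsilon_j})$ and $B_{ij}=K(z_{u_i},z_{u_j})$. Their diagonal entries are $\beta^{-1}\log(n/\ell)+O(1)$. Since $|\theta_1-\theta_2|\gtrsim\ell^{-1}\max_j\sin\theta_j$, we also have
$$A_{ij},\,B_{ij}=k(u_1-u_2)+O(\ell^2/n_0)\quad(i\ne j),\qquad b(z_u)=b(u)+O(\ell/n_0).\tag{8}$$
As $k(u_1-u_2)\lesssim\log\ell=o(\log n_0)$, the quadratic form of $tA-\frac12t^2B$ is non-negative for $0\le t\le1$.

Write $Y$, $X$, $b$ for the vectors with entries $Y_{u_j}^{\epsilon_j}$, $X_{u_j}$, $b(z_{u_j})$. For $a\in\mathbb R^2$ let $\phi(t)=\mathbb Ee^{ia\cdot(Y-tX)}$. By (7),
$$\phi'(t)=\big(-ia\cdot b+a\cdot Aa-t\,a\cdot Ba\big)\phi(t)+O\big(\ell^{-1/2}(1+|a|)^2\big).$$
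The integrating factor $\exp\big(it\,a\cdot b-a\cdot(tA-\frac12t^2B)a\big)$ has modulus at most one. Hence
$$\mathbb Ee^{ia\cdot Y}=e^{ia\cdot b-\frac12a\cdot(2A-B)a}\;\mathbb Ee^{ia\cdot(Y-X)}+O\big(\ell^{-1/2}(1+|a|)^2\big).$$
Take $\sigma_\epsilon(u)^2=2K(z_u,z_u^\epsilon)-K(z_u,z_u)$. By (8), the characteristic functions of the two vectors in the statement differ by $O(\ell^{-1/2}(1+|a|)^2)$.

Both vectors have all $L^q$ norms $O(\log N)$. So cutting $f$ off at radius $\ell^c$ and mollifying it at scale $\ell^{-c}$ changes both expectations negligibly. For small fixed $c$ the new function satisfies $\int|\hat f(a)|(1+|a|)^2da\le\ell^{1/4}$, and Fourier inversion finishes the proof. $\square$

*Proof of Proposition 3.* The function $\Psi(t)=\mathbb E|Z_1+t|^p$ is smooth and even, and $\Psi''(0)=M_{p+2}-M_p=pM_p$. Its fourth derivative is bounded because $p\le3$. Put
$$f_u(t)=\gamma^{-1}\sigma_1^p\,\Psi(t/\sigma_1)=\gamma^{-1}\mathbb E|\sigma_1Z_1+t|^p .$$
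With $\varepsilon_N=\log\ell/\log n_0=(\log N)^{-1/3+o(1)}$, Taylor's formula gives
$$f_u'(t)=2t+O\big(\varepsilon_N(1+|t|)^3\big),\qquad f_u''(t)=2+O\big(\varepsilon_N(1+|t|)^2\big).\tag{9}$$
By Lemma 8, $\gamma^{-1}\mathbb E|h+v|^p$ differs negligibly from $\mathbb Ef_u(b+v+r_u)$. Part (b) follows from (9) and Lemma 7(a),(b).

For part (a), write $d=b+v$, $\Phi_u^1=\gamma^{-1}|h+v|^p$ and $\Phi_u^0=(X_u+v)^2$. Set $f_u^1=f_u$ and $f_u^0(t)=\sigma_0^2+t^2$; the latter also satisfies (9). Let $|u-u'|\ge1/\ell$ and $k=k(u-u')$. Apply Lemma 8, condition on $\lambda$, and expand in Hermite polynomials of the Gaussian vector. Up to a negligible error,
$$\mathbb E\big[\Phi_u^\epsilon\Phi_{u'}^{\epsilon'}\big]=\mathbb E\sum_{j\ge0}\frac{k^j}{j!}\,(f_u^\epsilon)^{(j)}(d_u+\epsilon r_u)\,(f_{u'}^{\epsilon'})^{(j)}(d_{u'}+\epsilon'r_{u'}).$$

By Parseval's identity, the terms with $j\ge3$ sum to at most the cube of the Gaussian correlation times the two conditional $L^2$ norms. The correlation is $O\big(k/(\sigma(u)\sigma(u'))\big)$, and the norm at $u$ is $O\big(\sigma(u)^2(1+|r_u|)^3\big)$. Since $\sigma^2\gtrsim(\log N)^{1/3}$, Lemma 7(a) shows that these terms contribute $O(k^3(\log N)^{-1/4})$. Using (9) for $j=1,2$, we obtain, again up to a negligible error,
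$$\begin{aligned}\operatorname{Cov}\big(\Phi_u^\epsilon,\Phi_{u'}^{\epsilon'}\big)={}&\epsilon\epsilon'\operatorname{Cov}\big(f_u(d_u+r_u),f_{u'}(d_{u'}+r_{u'})\big)\\&+4k\,\mathbb E\big[(d_u+\epsilon r_u)(d_{u'}+\epsilon'r_{u'})\big]+2k^2+O\big((k+k^3)(\log N)^{-1/4}\big).\end{aligned}$$

Take the alternating sum over $\epsilon,\epsilon'$ and integrate. Pairs with $|u-u'|<1/\ell$ contribute negligibly to the integrated covariances. Up to a negligible error we get
$$\begin{aligned}\operatorname{Var}\int\alpha(\Phi^1-\Phi^0)\,du={}&\operatorname{Var}\int\alpha f_u(d_u+r_u)\,du+4\iint_{|u-u'|\ge1/\ell}\alpha(u)\alpha(u')\,k\,\mathbb E[r_ur_{u'}]\\&+O\Big((\log N)^{-1/4}\iint\alpha(u)\alpha(u')(k+k^3)\Big).\end{aligned}$$
The first term is negligible by Lemma 7(c). The second is negligible by Lemma 7(a) and Lemma 7(b), applied with $\chi(u)=\alpha(u)k(u-u')\mathbf 1_{|u-u'|\ge1/\ell}$. By Young's inequality and (2), the third is $O((\log N)^{-1/4}\tau^2)$. $\square$

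## 5. Proof of Theorem 1

For any set $I$ of angles, Lemma 5 gives
$$\Big\|\int_I|h|^pw_p\,d\theta\Big\|_q\lesssim N^{p/3-1}\int_I(1+n)^{-p/3}\log^{p/2}(2+n)\,dy.\tag{10}$$

### 5.1. The cases $p<3$ and $p=3$

For $I=\Omega^c$ the bound (10) is negligible if $p<3$, and is $O((\log N)^{5/6})=o(\tau)$ if $p=3$. The asymptotics of $\mathbb ET_p$ now follow by integrating $\mathbb E|h|^p\sim M_p\sigma^p$ in (1). Proposition 3(a) gives
$$\|T_p-\mathbb ET_p-Q_N\|_2=o(\tau),\qquad Q_N=\int\alpha\,(X_u^2-\mathbb EX_u^2)\,du.\tag{11}$$

By (M), replacing $X_u$ with $(g+b)(z_u)$ changes each moment of $Q_N$ negligibly. The resulting variable is negligibly close in $L^2$ to
$$Q_N^*=\int\alpha\,\big(:\!g^2\!:+\,2bg\big)\,du .$$
Indeed, (8) compares the covariances when $|u-u'|\ge1/\ell$. The remaining pairs contribute negligibly, because $0\le K(z_u,\cdot)\lesssim\log N$ and $k$ has only a logarithmic singularity. All $L^q$ norms are equivalent on Gaussian polynomials of degree two, so the moments of $Q_N$ and $Q_N^*$ differ negligibly. We also have
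$$\operatorname{Var}Q_N^*=\iint\alpha(u)\alpha(u')\big(2k(u-u')^2+4b(u)b(u')k(u-u')\big)\,du\,du'\lesssim\int\alpha^2du,\tag{12}$$
and this bound holds with any $L^2$ weight in place of $\alpha$.

Let $p<3$. By (2) and (12), $Y_p$ is well defined and $Q_N^*/\tau\to Y_p$ in $L^2$, hence in all moments. The variable $Y_p$ has an exponential moment, so its moments determine it. With (11) this proves (i).

Let $p=3$. Since $\beta k$ is an involution of $(0,\infty)$,
$$\int_{\mathbb R}k=\frac2\beta\int_0^\infty\frac{t\,dt}{\sinh t}=\frac{\pi^2}{2\beta},\qquad\int_{\mathbb R}k^2=\frac2{\beta^2}\int_0^\infty\frac{t^2\,dt}{\sinh t}=\frac{7\zeta(3)}{\beta^2}.$$
A bounded translation changes $\alpha$ by $o(\tau)$ in $L^2(du)$, and $b(u)^2\to\pi^2(2-\beta)^2/(16\beta^2)$ as $|u|\to\infty$. Thus (2) and (12) give
$$\frac{\operatorname{Var}Q_N^*}{\tau^2}\to\frac{24}{\pi^3\beta}\Big(\frac{14\zeta(3)}{\beta^2}+\frac{\pi^4(2-\beta)^2}{8\beta^3}\Big)=V_\beta .$$

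Diagonalise $Q_N^*$ as $\sum a_j(Z_j^2-1)+\sum a_j'Z_j$. The non-zero $a_j$ are eigenvalues of the operator with kernel $\sqrt{\alpha(u)}\,k(u-u')\sqrt{\alpha(u')}$. Hence
$$\max_j|a_j|\le\sup\alpha\int k\lesssim\sqrt{\log N}=o(\tau).$$
The cumulant of $Q_N^*$ of order $q\ge3$ is $O(\max|a_j|^{q-2}\operatorname{Var}Q_N^*)=o(\tau^q)$. So the moments of $Q_N/\tau$ converge to those of $\mathcal N(0,V_\beta)$, and (ii) follows from (11).

### 5.2. The case $p>3$

Here
$$T_p/\tau=\int_0^N\big|N^{2/3}(\lambda_{\lceil y\rceil}-x)\big|^p\,dy .$$
By (10), the range $\min(y,N-y)>R$ contributes an amount that tends to zero in every $L^q$ as $R\to\infty$, uniformly in $N$. For bounded $y$ we have $N^{2/3}(x+2)\to(3\pi y/2)^{2/3}$, and similarly at the upper edge. It remains to check that the two edges converge jointly to independent copies of $(\Lambda_j)$.

Realise $\sqrt{\beta N}\lambda$ as the spectrum of the tridiagonal matrix of [DE]. Its independent entries are $a_i\sim\mathcal N(0,2)$ on the diagonal and $a_i'\sim\chi_{\beta(N-i)}$ next to it. The proof of [RRV, Theorems 1.1 and 5.1] shows that the rescaled top eigenvalues converge jointly with the rescaled partial sums of $a_i+2(a_i'-\mathbb Ea_i')$. Their limit is the spectrum of the stochastic Airy operator built from the limiting Brownian motion.

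The bottom edge is obtained by replacing $a_i$ with $-a_i$. Since $\operatorname{Var}(2a_i')\to2=\operatorname{Var}a_i$ for $i=o(N)$, the two sequences of partial sums converge jointly to independent Brownian motions. This proves (iii). $\square$

## 6. Wigner matrices

### 6.1. Known results

Let $\varphi_j$ be the polynomial with $\varphi_j(-2\cos\theta)=-\frac2j\cos j\theta$. The derivatives $\varphi_j'=\sin j\theta/\sin\theta$ form an orthonormal basis of $L^2(\mu)$. Put $S_j=\sum_i\varphi_j(\lambda_i)-N\int\varphi_j\,d\mu$. We use the following facts, in which $\varepsilon,D>0$ are arbitrary and $N$ is large.

**(W1)** *Rigidity* [EYY]. With probability at least $1-N^{-D}$, $|\lambda_{\lceil y\rceil}-x|\le N^\varepsilon\delta$ for all $\theta$. This is uniform over entry laws with a common tail bound.

**(W2)** *Linear statistics* [BY]. The statistics $\sum f(\lambda_i)-N\int f\,d\mu$, for $f$ analytic near $[-2,2]$, converge jointly in law. In our normalisation, the $S_j$ converge to the sine coefficients of $g+b+v_\kappa$.

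**(W3)** *Four moment theorem* [TV, Theorem 6]. There is $c_0>0$ with the following property. Suppose that the entries of two Wigner matrices match to order four off the diagonal and to order two on it. Let $G$ be a smooth function of at most $N^{c_0}$ of the numbers $N\lambda_i$, with $|\nabla^jG|\le N^{c_0}$ for $0\le j\le5$. Then the two expectations of $G$ differ by at most $N^{-c_0}$.

**(W4)** *Relaxation* [B, Theorem 2.8]. Let $\lambda(t)$ and $\tilde\lambda(t)$ solve
$$d\lambda_i=\sqrt{\frac2{\beta N}}\,dB_i+\Big(\frac1N\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}-\frac{\lambda_i}2\Big)dt\tag{13}$$
with the same Brownian motions, starting from the spectra of a Gaussian matrix and a Wigner matrix. For fixed $t\in(0,1]$ we have $\max_i|\tilde\lambda_i(t)-\lambda_i(t)|\le N^{-1+\varepsilon}$ with probability at least $1-N^{-D}$.

In [EYY] and [B] the variances in each row sum to exactly one. Rescaling our matrices to achieve this moves their spectra by $O(1/N)$. By the maximum principle, it moves the solutions of (13) by no more.

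Fix $J=\lfloor N^{c_1}\rfloor$ with $c_1>0$ small. On the event in (W1), Taylor's formula shows that the sine coefficients of the field $h$ of any Wigner matrix satisfy
$$\frac2\pi\int_0^\pi h\sin j\theta\,d\theta=S_j+O(N^{-1/2})\qquad(j\le J).\tag{14}$$
We shall also need that
$$\sup_{j\le J}e^{-aj}|S_j|\ \text{ is tight, for every }a>0.\tag{15}$$
To see this, note that $\sum_j\pm e^{-aj}\varphi_j$ is analytic near $[-2,2]$ for any choice of signs. So $\sum_{j\le J}\pm e^{-aj}S_j$ is tight by (W1) and (W2). By dominated convergence it remains tight for independent random signs. The Paley–Zygmund inequality, conditionally on the matrix, then shows that $\sum_{j\le J}e^{-2aj}S_j^2$ is tight.

### 6.2. Adding a Gaussian component

A standardised real law supported on at least three points has moments satisfying $m_4>m_3^2+1$. Conversely, every such pair $(m_3,m_4)$ is realised by a finitely supported law. The condition is open. So for some fixed $t_0\in(0,1]$, the matrix $H$ matches
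$$\tilde H=e^{-t_0/2}H_0+\sqrt{1-e^{-t_0}}\,H_G$$
as in (W3). Here $H_0$ is a Wigner matrix with Gaussian diagonal, and $H_G$ is an independent GOE or GUE matrix.

We claim that it suffices to prove Theorem 2 for $\tilde H$. For either matrix the cost divided by $\tau$ is $\int|(\lambda_{\lceil y\rceil}-x)/\delta|^p\,d\pi$, where $\pi$ is a deterministic measure of mass $O(\log N)$. Replace the integral by a Monte Carlo average over $\lfloor N^{c_0/10}\rfloor$ independent angles. Then replace $|\cdot|^p$ by a version truncated at $N^\varepsilon$ and smoothed at scale $N^{-\varepsilon}$. For small $\varepsilon$, (W1) shows that both errors tend to zero in probability.

Given the angles, any smooth compactly supported function of the new, suitably centred, statistic satisfies the hypotheses of (W3), because $N\delta\ge1$. This proves the claim.

### 6.3. Coupling with the Gaussian ensemble

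We use the coupling of [BEYY]. Run (13) with common Brownian motions from the spectrum of $H_0$ and from an independent Gaussian ensemble, obtaining $\tilde\lambda(t)$ and $\lambda(t)$. Then $\tilde\lambda(t_0)$ is distributed as the spectrum of $\tilde H$, and $\lambda(t)$ is stationary. Let $\tilde h$ and $h$ be the corresponding fields. Let $\mathcal B$ be the Banach space of series $v=\sum v_j\sin j\theta$ with norm $\|v\|_{\mathcal B}=\sum e^{aj}|v_j|$, where $a=t_0/4$.

**Lemma 9.** *At time $t_0$ we have $\tilde h=h+v+e$, where $v$ is tight in $\mathcal B$. For each $p$ there is $c>0$ such that $\int e^2\,d\theta+\int|e|^pw_p\,d\theta\le N^{-c}$ with probability tending to one.*

*Proof.* Put $\Delta(t)=\tilde h(t)-h(t)=\sum\Delta_j\sin j\theta$ and $\|\Delta\|^2=\sum\Delta_j^2$. Let $\Pi$ be the projection onto the modes $j\le J$.

*Low modes.* For $f=\varphi_j$ one has the Chebyshev identity
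$$\int\frac{f'(x)-f'(x')}{x-x'}\,d\mu(x')-\frac x2f'(x)=-\frac j2f(x).$$
With $\nu=N(\mu_N-\mu)$, Itô's formula therefore gives
$$dS_j=\Big(-\frac j2S_j+\frac1{2N}\iint\frac{f'(x)-f'(x')}{x-x'}\,d\nu\,d\nu+\Big(\frac1\beta-\frac12\Big)\int f''\,d\mu_N\Big)dt+\sqrt{\frac2{\beta N}}\sum_if'(\lambda_i)\,dB_i .$$
For $j\le J$, cut $f$ off smoothly outside $|x|\le2+J^{-2}$, so that its first four derivatives are $O(J^C)$. At each time the coefficients above are unchanged on the rigidity event, and are polynomially bounded off it.

Subtract the equations for the two processes. By (W1), the double integrals, the difference of the $f''$ terms, and the difference of the martingales are all $O(J^CN^{-1+\varepsilon})$ in $L^2$. Together with (14), this yields
$$\mathbb E\|\Pi\Delta(t)-v(t)\|^2\le N^{-2/3},\qquad v(t)=\sum_{j\le J}e^{-jt/2}\big(\tilde S_j(0)-S_j(0)\big)\sin j\theta,\tag{16}$$
for $t\le t_0$, if $c_1$ is small. By (15), $v=v(t_0)$ is tight in $\mathcal B$.

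*High modes.* Let $\omega_i=\tilde\lambda_i-\lambda_i$, so that $N\omega_{\lceil y\rceil}=\sum_j\Delta_j\varphi_j'(x)$ and $\|\Delta\|^2=N\sum\omega_i^2$. The noise cancels in the equation for $\omega$, and
$$\frac d{dt}\|\Delta\|^2\le-\sum_{i\ne j}\frac{(\omega_i-\omega_j)^2}{(\lambda_i-\lambda_j)(\tilde\lambda_i-\tilde\lambda_j)}.\tag{17}$$
For $\varrho=1-1/J$ consider the Markov kernel
$$\mathcal P(x,x')=\sum_{j\ge1}\varrho^{j-1}\varphi_j'(x)\varphi_j'(x')=\frac{1-\varrho^2}{|1-\varrho e^{i(\theta+\theta')}|^2\,|1-\varrho e^{i(\theta-\theta')}|^2}\lesssim\frac{J^{-1}}{(x-x')^2+J^{-4}}.$$
On the rigidity event, the sum in (17) is thus at least a constant times
$$JN^2\iint\mathcal P(x,x')\big(\omega_{\lceil y\rceil}-\omega_{\lceil y'\rceil}\big)^2d\mu\,d\mu=2J\sum_j(1-\varrho^{j-1})\Delta_j^2\gtrsim J\|(1-\Pi)\Delta\|^2 .$$
Since $\mathbb E\|\Delta(0)\|^2\le N^\varepsilon$, there is a deterministic $t\in[t_0-J^{-1/2},t_0]$ with $\mathbb E\|(1-\Pi)\Delta(t)\|^2\lesssim N^\varepsilon J^{-1/2}$.

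Between $t$ and $t_0$ the norm $\|\Delta\|$ decreases, while by (16) the quantity $\mathbb E\|\Pi\Delta\|^2$ changes by $O(N^\varepsilon J^{-1/2})$. So the same bound holds at $t_0$, and $e=\Delta(t_0)-v$ satisfies $\mathbb E\|e\|^2\lesssim N^\varepsilon J^{-1/2}$.

Finally, (W4) and the tightness of $v$ give $|e|\le N^\varepsilon\sin\theta$ with probability tending to one. On that event $\int|e|^pw_p\,d\theta\le N^{(p-1)\varepsilon}\int|e|\,d\theta$, and we take $\varepsilon$ small. $\square$

### 6.4. Completing the proof of Theorem 2

If $p>3$, then by (W4) the distances $W_p$ for the two spectra differ by at most $N^{-1+\varepsilon}=o(N^{-2/3-1/p})$. The result follows from Theorem 1(iii).

Let $p\le3$. The shift $v$ of Lemma 9 depends on $h$, so we need Proposition 3 uniformly in the shift. Consider the random convex function on $\mathcal B$
$$\mathcal G_N(v)=\frac1\tau\int\alpha\Big(\gamma^{-1}\big(|h+v|^p-|h|^p\big)-2X_uv\Big)du,\qquad\mathcal G_N(0)=0 .$$
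By Proposition 3 and (M), for each fixed sine polynomial $v$,
$$\mathcal G_N(v)-\tau^{-1}\int\alpha v^2\,du\to0\quad\text{in probability}.\tag{18}$$

Moreover $\mathbb E|\mathcal G_N(\pm A\sin j\theta)|\le C_Aj^C$. For $j\le\log N$ this follows from Proposition 3 and $|\sin j\theta|\le j\sin\theta$. For larger $j$ it follows from the trivial bound $C_A(\log N)^C$. By convexity,
$$\sup_{\|v\|_{\mathcal B}\le A}|\mathcal G_N(v)|\le\sum_{j,\pm}e^{-aj}\,|\mathcal G_N(\pm A\sin j\theta)|,$$
which is bounded in $L^1$. So the Lipschitz constants of $\mathcal G_N$ on balls are tight, and (18) holds uniformly on compact subsets of $\mathcal B$. In particular it holds for the random $v$ of Lemma 9. Using that lemma with Minkowski's inequality, and then (10) and (11), we get
$$\frac{T_p(\tilde H)-\mathbb ET_p}\tau=\frac{Q_N}\tau+\frac1\tau\int\alpha\,(2X_uv+v^2)\,du+o_{\mathbb P}(1).\tag{19}$$

If $p=3$, then (M) and (8) give $\|\int\alpha X_u\sin j\theta\,du\|_2\lesssim j\sqrt{\log N}$. Also $\int\alpha v^2du\lesssim\sqrt{\log N}\,\|v\|_{\mathcal B}^2$. Since $|v_j|\le e^{-aj}\|v\|_{\mathcal B}$, the middle term in (19) tends to zero in probability, and Section 5.1 gives the result.

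If $p<3$, let a subscript $\eta$ denote the value of an extension at $x+i\eta$. We compare (19) with
$$\int\big((X_\eta+v_\eta)^2-\mathbb EX_\eta^2\big)w_p\,d\theta.\tag{20}$$
As $N\to\infty$ and then $\eta\to0$, the differences
$$\frac{Q_N}\tau-\int(X_\eta^2-\mathbb EX_\eta^2)w_p\,d\theta\qquad\text{and}\qquad\frac1\tau\int\alpha X_u\sin j\theta\,du-\int X_\eta\,(\sin j\theta)_\eta\,w_p\,d\theta$$
tend to zero in $L^2$, and the second is bounded in $L^2$ uniformly in $j$. Indeed, $\Omega^c$ contributes negligibly, and by (M) we may replace $X$ with $g+b$. The claim then follows from (2) and dominated convergence. The domination comes from the bound
$$0\le K(z,z')\le C+\beta^{-1}\log\frac1{|\operatorname{Re}z-\operatorname{Re}z'|}$$
for bounded $z,z'$, whose right side is square integrable against $w_p\otimes w_p$ for $p<3$. Summing over $j$ shows that (19) and (20) differ by a quantity tending to zero in probability in this double limit.

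For fixed $\eta$, Lemma 9 shows that $X_\eta+v_\eta$ differs from $\tilde h_\eta$ by $o_{\mathbb P}(1)$, uniformly in $x$. Since $|m(x+i\eta)|\le1-c\eta$, it follows from (W1), (W2), (14) and (15) that $\tilde h_\eta\to(g+b+v_\kappa)_\eta$ in law in $C[-2,2]$. Hence (20) converges in law to
$$\int\Big((g+b+v_\kappa)_\eta^2-\mathbb E(g+b)_\eta^2\Big)w_p\,d\theta .$$
As $\eta\to0$, this converges in $L^2$ to the limit stated in Theorem 2. $\square$

## Appendix A. The local law

We prove (4), following [BMP]. Let $\eta=\operatorname{Im}z$ and $R=|s-m|$. In the region of (4) we have $\arg D\in[\pi/8,7\pi/8]$. Therefore
$$\operatorname{Im}(s-m+D)\ge\tfrac12\operatorname{Im}D\gtrsim|D|,$$
and so $|P|\gtrsim R(R+|D|)$. Both $\operatorname{Im}s$ and $|2s+z|$ are $O(R+|D|)$.

Take $\Phi=P^{q-1}\overline P^{\,q}$ in (3), and use
$$|s'|\le\frac{\operatorname{Im}s}\eta,\qquad\sum_i\frac{|\partial_iP|}{|\lambda_i-z|}\le\frac{|2s+z|\operatorname{Im}s}{\eta^2}.$$
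With $V=(R+|D|)/(N\eta)$ this gives
$$\mathbb E|P|^{2q}\lesssim\mathbb E\big[V|P|^{2q-1}\big]+\mathbb E\big[V^2|P|^{2q-2}\big].$$
By Hölder's inequality, $\|P\|_{2q}\lesssim\|V\|_{2q}$. Consequently
$$\|R\|_{2q}\big(\|R\|_{2q}+|D|\big)\lesssim\frac{\|R\|_{2q}+|D|}{N\eta},$$
which is (4). $\square$
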